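\documentclass[a4paper,11pt,runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}

\newcommand\RR{\mathbb{R}}
\DeclareMathOperator{\PER}{PER}

\begin{document}

\title{Powering Is Free in a Taylor Expansion:\\
A Short Proof of the Root Bound for\\
Sums of Products of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Powering Is Free in a Taylor Expansion}
\institute{}
\maketitle

\begin{abstract}
Bounds on real roots are one route to lower bounds for arithmetic circuits.
Grenet, Koiran, Portier and Strozecki proved that a sum of $k$ products of
powers of $m$ polynomials, each with at most $t$ monomials, has a number of
real roots polynomial in $t$ for fixed $k$ and $m$, however large the powers.

We give a one-page proof that for $k\ge2$ such a sum, if nonzero, has fewer
than $2k^2t^{mk(k-1)/2}$ real roots. This implies both of their bounds, as
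well as the later bound of Koiran, Portier and Tavenas. The main step is a
change of variable after which the sparsity of Taylor coefficients is
preserved by multiplication, so that no power ever has to be differentiated.
The lower bound for the permanent and the identity test of the original paper
follow quickly.
\end{abstract}

\section{Introduction}

Koiran's real $\tau$-conjecture~\cite{Koi11} predicts that a sum of products
of sparse univariate polynomials has few real roots, and it implies that the
permanent is hard to compute. A recent preprint announces a counterexample to
the general conjecture~\cite{Fri26}. The prediction is nevertheless correct
when there are few products and few distinct factors. Consider a nonzero
polynomial
\begin{equation}\label{expression}
\phi=\sum_{i=1}^k c_i\prod_{j=1}^m f_j^{\alpha_{ij}},
\end{equation}
where the $c_i$ are real, the $\alpha_{ij}$ are non-negative integers, and
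each $f_j\in\RR[X]$ is nonzero and has at most $t$ monomials. Write $r(\phi)$
for its number of distinct real roots. The main theorem of Grenet, Koiran,
Portier and Strozecki~\cite[Theorems~1 and~2]{GKPS}, stated there for $c_i=1$,
gives a universal constant $C$ such that, with $p=2^{k-1}-1$,
\begin{equation}\label{old}
r(\phi)\le C\bigl((m+2)t^m\bigr)^p
\qquad\text{and}\qquad
r(\phi)\le C\Bigl[e\Bigl(1+\frac{t^m}{p}\Bigr)\Bigr]^p .
\end{equation}
One must read these bounds with $k\ge2$. For $k=1$ no constant bound holds,
and Descartes' rule applied to each factor gives $r(\phi)\le 2m(t-1)+1$.

In this paper we give a short proof that, for $k\ge2$,
\[
r(\phi)<2k^2\,t^{m\binom k2}.
\]
Both inequalities in~\eqref{old} follow. The only tools are Rolle's theorem,
Descartes' rule and the expansion of a determinant. We also recover the two
applications in~\cite{GKPS}, a lower bound for the permanent and a
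deterministic identity test.

\subsection{Connection to Previous Work}

The proof in~\cite{GKPS} removes the terms of~\eqref{expression} one at a time.
Each step attaches new polynomial coefficients to the surviving terms. The
authors therefore introduce a larger class of expressions, compute these
coefficients, and follow their supports and roots through a recursion.

The simplest proof we know of is due to Koiran, Portier and
Tavenas~\cite[Theorem~12]{KPT}, who obtain
$r(\phi)\le 4ktm+4(e(1+t))^{mk^2/2}$. They use a Wronskian identity and
B\^ocher's criterion for linear independence~\cite{Boc} to reduce the problem
to the roots of the Wronskians of the terms. They then establish a formula of
Fa\`a di Bruno type for the derivatives of a power, factor the Wronskians, and
count monomials by degree and order of differentiation. Bounding roots through
Wronskians goes back to P\'olya~\cite{Pol} and to Voorhoeve and van der
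Poorten~\cite{VP}. Recent uses of the method~\cite{Bih26,BKLNZ} rely on the
Frobenius factorization of a differential operator.

We keep the plan of~\cite{KPT}, which is to cut the real line at the roots of
a few sparse determinants. Our determinants are Wronskians up to normalization,
and Lemma~\ref{lem:rolle} restates the results of P\'olya and B\^ocher for
rational functions. Sumsets of supports already appear in~\cite{GKPS}, and it
is a classical fact that $X\,d/dX$ does not enlarge supports
(see~\cite{Mou26} for a recent use with Wronskians).

Our contribution is to remove the computations from this plan. The substitution
in Lemma~\ref{lem:taylor}, which we have not seen used for this purpose,
replaces the formula for derivatives of powers, the factorization and the
monomial count. A single observation in Lemma~\ref{lem:rolle} replaces both the
Wronskian identity and the appeal to B\^ocher. The gain in the bound itself is
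modest, since for fixed $k$ and $m$ the exponent $m\binom k2$ can be read off
the proof in~\cite{KPT}.

\subsection{Our approach}

We use Descartes' rule in its weak form~\cite[Part~V]{PS}.

\begin{proposition}\label{descartes}
A nonzero real polynomial with at most $T$ monomials has at most $T-1$
positive roots, counted with multiplicity. Hence it has at most $2(T-1)$
nonzero real roots.
\end{proposition}

The usual proof divides by one term, differentiates and applies Rolle's
theorem. The same can be done with any $k$ functions, except at points where a
divisor vanishes. The divisors soon become complicated, but we do not need to
compute them. By integrating back, we see that the exceptional points are those
where, for some $s$, a combination of the first $s$ \emph{original} functions
has a root of multiplicity at least $s$.

This is a linear condition on Taylor coefficients, and Taylor expansions are
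multiplicative. We find a ring of expansions with sparse coefficients that
contains the normalized expansion of each $f_j$. It then contains that of every
product of powers of the $f_j$, which is why the exponents play no role.

\paragraph{Organization of the paper.}
Section~\ref{sec:bound} contains the whole proof of the root bound
(Theorem~\ref{thm:main}) and the deduction of~\eqref{old}
(Corollary~\ref{cor:old}). Sections~\ref{sec:lower} and~\ref{sec:PIT} treat
the permanent and identity testing.

\section{The real roots of a sum of products of powers}\label{sec:bound}

\subsection{Definitions}

All linear combinations have real coefficients. A combination is
\emph{nontrivial} if these are not all zero. A function \emph{vanishes to order
$s$} at $x$ if it and its first $s-1$ derivatives are zero at $x$.

\begin{definition}
Let $u_1,\dots,u_n\in\RR(X)$. A real number $x$ is \emph{regular} for this list
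if it is not a pole of any $u_i$ and, for each $s\le n$, no nontrivial
combination of $u_1,\dots,u_s$ vanishes to order $s$ at $x$. Otherwise $x$ is
\emph{singular}.
\end{definition}

Given an expression~\eqref{expression}, we put
$P_i=\prod_j f_j^{\alpha_{ij}}$ and $\pi=f_1\cdots f_m$.

\begin{definition}
Let $A$ be the set of sums $a_1+\dots+a_m$ in which each $a_j$ is an exponent
occurring in $f_j$. Let $V_d$ be the span of the monomials $X^a$ such that $a$
is a sum of $d$ elements of $A$, with repetitions allowed. In particular
$V_0=\RR$.
\end{definition}

Clearly $\pi\in V_1$ and $V_dV_{d'}\subseteq V_{d+d'}$. Since $|A|\le t^m$, a
polynomial in $V_d$ has at most $t^{md}$ monomials.

\subsection{Descartes' argument between singular points}

\begin{lemma}\label{lem:rolle}
Let $u_1,\dots,u_n\in\RR(X)$ be linearly independent. Then there are finitely
many singular points, and a nontrivial combination of the $u_i$ has at most
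$n-1$ distinct roots in any interval of regular points.
\end{lemma}

\begin{proof}
The real roots and poles of $u_1$ are singular and finite in number. For $n=1$
there are no other singular points, and the lemma holds. For $n>1$, put
$v_i=(u_i/u_1)'$ for $2\le i\le n$. These functions are linearly independent,
because a relation among them integrates to a relation among the $u_i$.

Let $x$ be neither a root nor a pole of $u_1$. Then $x$ is a pole of $v_i$ if
and only if it is a pole of $u_i$. If it is not a pole of any of them, a
combination $b_2v_2+\dots+b_sv_s$ vanishes to order $s-1$ at $x$ if and only if
one of its primitives
\[
(b_1u_1+b_2u_2+\dots+b_su_s)/u_1,\qquad b_1\in\RR,
\]
vanishes to order $s$ there. In that case $b_2=\dots=b_s=0$ forces $b_1=0$, so
nontrivial combinations correspond to nontrivial ones. Thus \emph{$x$ is
regular for the $u_i$ if and only if it is regular for the $v_i$.}

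Finiteness follows by induction. Now suppose that a nontrivial combination
$\psi$ of the $u_i$ has $n$ roots in an interval of regular points. Then
$\psi/u_1$ is not constant, so its derivative is a nontrivial combination of
$v_2,\dots,v_n$. By Rolle's theorem this derivative has at least $n-1$ roots in
the interval, which contradicts the induction hypothesis.
\qed\end{proof}

\subsection{Counting the singular points}

We expand around $X$ with increment $X\pi H$, where $H$ is a new variable.

\begin{lemma}\label{lem:taylor}
For each $i$ there are polynomials $g_{id}\in V_d$, with $g_{i0}=1$, such that
\[
P_i\bigl(X+X\pi(X)H\bigr)=P_i(X)\sum_{d\ge0}g_{id}(X)\,H^d .
\]
\end{lemma}

\begin{proof}
The polynomials $\sum_d g_dH^d$ with $g_d\in V_d$ form a ring, so it is enough
to treat a single factor $f_j=\sum_a\gamma_aX^a$. We have
$f_j(X+X\pi H)=\sum_a\gamma_aX^a(1+\pi H)^a$, and therefore
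\[
\frac{f_j(X+X\pi H)}{f_j(X)}
=1+\sum_{d\ge1}\pi^{d-1}
\Bigl[\,\prod_{l\ne j}f_l\cdot\sum_a\gamma_a\binom ad X^a\Bigr]H^d .
\]
The bracket lies in $V_1$, so the coefficient of $H^d$ lies in $V_d$.
\qed\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $\phi$ be a nonzero polynomial of the
form~\eqref{expression}. Then $r(\phi)<2k^2\,t^{m\binom k2}$.
\end{theorem}

\begin{proof}
Renumber the $P_i$ so that $P_1,\dots,P_n$ is a basis of their span. For
$s\le n$ let
\[
\Delta_s=\det\,(g_{id})_{1\le i\le s,\ 0\le d<s}.
\]
Column $d$ has its entries in $V_d$, so $\Delta_s\in V_{\binom s2}$. Also
$\Delta_1=1$.

Fix a real $x$ with $x\pi(x)\ne0$. Then no $P_i(x)$ is zero, and
$H\mapsto x+x\pi(x)H$ is an invertible affine change of variable. By
Lemma~\ref{lem:taylor}, $b_1P_1+\dots+b_sP_s$ vanishes to order $s$ at $x$ if
and only if
\[
\sum_{i=1}^s b_iP_i(x)\,g_{id}(x)=0\qquad\text{for } 0\le d<s .
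\]
Hence $x$ is singular for $P_1,\dots,P_n$ if and only if some $\Delta_s(x)$ is
zero. There are finitely many singular points by Lemma~\ref{lem:rolle}, so no
$\Delta_s$ is the zero polynomial.

Let $B$ be the set of real roots of $X\pi\Delta_2\cdots\Delta_n$. Each of the
$n$ polynomials $\pi,\Delta_2,\dots,\Delta_n$ has at most $M=t^{m\binom k2}$
monomials. Proposition~\ref{descartes} gives $|B|\le 1+2k(M-1)<2kM$. The
complement of $B$ consists of $|B|+1$ intervals of regular points, and by
Lemma~\ref{lem:rolle} each contains at most $k-1$ roots of $\phi$. Therefore
\[
r(\phi)\le |B|+(k-1)(|B|+1)<k(|B|+1)\le 2k^2M ,
\]
as claimed.
\qed\end{proof}

\subsection{Comparison with the earlier bounds}

\begin{corollary}\label{cor:old}
Both inequalities in~\eqref{old} hold for all $k\ge2$ and $m,t\ge1$, with a
universal constant $C$.
\end{corollary}

\begin{proof}
Put $N=t^m$ and $q=\binom k2$, so that $r(\phi)<2k^2N^q$ and $1\le q\le p$.
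The first inequality holds with $C=3$, because
$2k^2\le 3^{p+1}\le3(m+2)^p$. For the second, Bernoulli's inequality gives
$(1+N/p)^p\ge(1+N/q)^q\ge(N/q)^q$, whence
\[
2k^2N^q\le 2k^2q^qe^{-p}\cdot\bigl[e(1+N/p)\bigr]^p .
\]
The factor $2k^2q^qe^{-p}$ depends only on $k$. It tends to $0$, since $p$ is
exponential in $k$ while $q$ is quadratic, so it is bounded.
\qed\end{proof}

The bound of~\cite{KPT} also follows, because $2k^2\le4e^{k^2/2}$.

\begin{remark}
An exponent in $V_d$ is determined by a multiset of $d$ exponents from each
$f_j$. One may therefore take $M=\binom{t+q-1}{q}^m$ in the proof of
Theorem~\ref{thm:main}. The resulting bound is polynomial in $k$ for fixed $m$
and $t$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

The next statement contains Theorem~3 of~\cite{GKPS}. It makes no assumption on
the size of the exponents or on the circuit complexity of the $f_j$. The
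original proof applies a result of B\"urgisser~\cite{Bur} to
$\prod_{i\le2^n}(X-i)$. We use instead a polynomial with strongly log-concave
coefficients. This idea is not new: see~\cite{GKT}, and
\cite[Corollary~5.2]{Fri26} for the sign computation below. Stronger lower
bounds are known by the Jacobian method~\cite{ASSS}.

We need Valiant's completeness theorem~\cite{Val} in the following form. Suppose
that $G_n(Y)=\sum_{\epsilon\in\{0,1\}^n}F_n(\epsilon,Y)$, where $F_n$ has a
formula of polynomial size over $\RR$. Then, for some polynomially bounded $h$,
one obtains $G_n$ from the permanent $\PER_{h(n)}$ of order $h(n)$ by replacing
each entry with a variable or a real constant.

\begin{theorem}
Fix $k$ and $m$. There is no polynomial $Q$ such that every $\PER_n$ has the
form~\eqref{expression} with real multivariate $f_j$ having at most $Q(n)$
monomials each.
\end{theorem}

\begin{proof}
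With indices $0\le a,b<n$, apply Valiant's theorem to
\[
G_n=\sum_{\epsilon\in\{0,1\}^n}\ \prod_a(1-\epsilon_a+\epsilon_aY_a)
\prod_{a,b}(1-\epsilon_a\epsilon_b+\epsilon_a\epsilon_bZ_{ab}).
\]
The substitution $Y_a=(-X)^{2^a}$, $Z_{ab}=4^{-2^{a+b}}$ turns $G_n$ into
$K_n=\sum_{0\le l<2^n}4^{-l^2}(-X)^l$. For an integer $0\le w<2^n$ we have
$K_n(16^w)=4^{w^2}\sum_l(-1)^l4^{-(l-w)^2}$. This has the sign of $(-1)^w$,
because $2\sum_{d\ge1}4^{-d^2}<1$. Hence $K_n$ has $2^n-1$ real roots.

Suppose that $Q$ exists. We may assume $k\ge2$, by adding a term with
coefficient $0$. Replacing variables with constants or monomials does not
increase the number of monomials of any $f_j$. If some $f_j$ becomes zero, we
set $c_i=0$ whenever $\alpha_{ij}>0$ and replace $f_j$ with $1$. Thus $K_n$ has
the form~\eqref{expression} with $t=Q(h(n))$, which contradicts
Theorem~\ref{thm:main} for large $n$.
\qed\end{proof}

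\section{Polynomial Identity Testing}\label{sec:PIT}

The determinant $\Delta_n$ also bounds the multiplicity of a root. This is a
standard use of Wronskians, applied to lacunary polynomials in~\cite{CGKPS}.
It gives the running time of~\cite[Theorem~4]{GKPS} with an algorithm that only
computes a truncated Taylor expansion. A different algorithm, with a better
dependence on the $\alpha_{ij}$, is given in~\cite{KPT}.

\begin{theorem}
Fix $k\ge2$ and $m$. Let the $f_j$ be nonzero integer polynomials given in
sparse representation. One can decide deterministically whether
$\phi=\sum_{i=1}^k\prod_{j=1}^m f_j^{\alpha_{ij}}$ is zero in time polynomial
in the size of the $f_j$ and in the values of the $\alpha_{ij}$.
\end{theorem}

\begin{proof}
Let $L=t\sum_{i,j}\alpha_{ij}+t^{m\binom k2}+k$. We claim that if $\phi\ne0$,
then its multiplicity $\mu$ at $1$ is less than $L$.

In the notation of the proof of Theorem~\ref{thm:main}, write
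$\phi=\sum_{i\le n}b_iP_i$, numbering the basis so that $b_1\ne0$. By Taylor's
formula, $P_ig_{id}=(X\pi)^dP_i^{(d)}/d!$. The $n\times n$ matrix with these
entries has determinant $P_1\cdots P_n\Delta_n\ne0$. Replace its first row with
the combination of all rows with coefficients $b_i$. This multiplies the
determinant by $b_1$, and the new entries $(X\pi)^d\phi^{(d)}/d!$ have
multiplicity at least $\mu-n+1$ at $1$. Applying Proposition~\ref{descartes} to
the $f_j$ and to $\Delta_n$, we get
\[
\mu-n+1\le(t-1)\sum_{i,j}\alpha_{ij}+t^{m\binom k2}-1,
\]
which proves the claim.

It therefore suffices to compute $\phi(1+H)$ modulo $H^L$. If
$f_j=\sum_a\gamma_aX^a$, the coefficient of $H^d$ in $f_j(1+H)$ is
$\sum_a\gamma_a\binom ad$. For $d<L$ it can be computed in time polynomial in
$L$ and the input size. Each $P_i(1+H)$ is a product of at most $L$ such
truncated series, so all the integers involved have polynomial bitsize.
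\qed\end{proof}

\section{Conclusion}

The root bound of~\cite{GKPS} rests on two facts. Between singular points, a
combination of $k$ functions has at most $k-1$ roots. The singular points
depend only on the first $k$ Taylor coefficients, and taking powers does not
affect our bound on the sparsity of these coefficients.

The exponent $\binom k2$ is the sum $0+1+\dots+(k-1)$ over the columns of a
determinant, and we bound the roots of that determinant only through its number
of monomials. We do not know whether a closer analysis could replace
$\binom k2$ with a linear function of $k$.

\begin{thebibliography}{99}

\bibitem{ASSS}
M.~Agrawal, C.~Saha, R.~Saptharishi, and N.~Saxena.
\newblock Jacobian hits circuits: Hitting-sets, lower bounds for depth-$D$
occur-$k$ formulas \& depth-3 transcendence degree-$k$ circuits.
\newblock arXiv:1111.0582, 2011.

\bibitem{Bih26}
F.~Bihan.
\newblock Budan--Fourier theorem for circuit polynomial systems.
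\newblock arXiv:2611.12613, 2026.

\bibitem{BKLNZ}
G.~Binyamini, A.~Kiro, A.~Logunov, D.~Novikov, and D.~Zakharov.
\newblock Estimating the number of real zeros of linear combinations of
radicals of polynomials.
\newblock arXiv:2609.02871, 2026.

\bibitem{Boc}
M.~B\^ocher.
\newblock The theory of linear dependence.
\newblock {\em Annals of Mathematics}, 2:81--96, 1900--1901.

\bibitem{Bur}
P.~B\"urgisser.
\newblock On defining integers and proving arithmetic circuit lower bounds.
\newblock {\em Computational Complexity}, 18(1):81--103, 2009.

\bibitem{CGKPS}
A.~Chattopadhyay, B.~Grenet, P.~Koiran, N.~Portier, and Y.~Strozecki.
\newblock Factoring bivariate lacunary polynomials without heights.
\newblock In {\em Proceedings of ISSAC}, 2013.

\bibitem{Fri26}
D.~Frijio.
\newblock A disproof of the $\tau$-conjecture for Newton polygons.
\newblock arXiv:2612.49731, 2026.

\bibitem{GKT}
I.~Garc\'ia-Marco, P.~Koiran, and S.~Tavenas.
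\newblock Log-concavity and lower bounds for arithmetic circuits.
\newblock arXiv:1503.07705, 2015.

\bibitem{GKPS}
B.~Grenet, P.~Koiran, N.~Portier, and Y.~Strozecki.
\newblock The limited power of powering: Polynomial identity testing and a
depth-four lower bound for the permanent.
\newblock arXiv:1107.1434, 2011.

\bibitem{Koi11}
P.~Koiran.
\newblock Shallow circuits with high-powered inputs.
\newblock In {\em Proceedings of Innovations in Computer Science}, pages
309--320, 2011.

\bibitem{KPT}
P.~Koiran, N.~Portier, and S.~Tavenas.
\newblock A Wronskian approach to the real $\tau$-conjecture.
\newblock {\em Journal of Symbolic Computation}, 68:195--214, 2015.
\newblock Numbering as in arXiv:1205.1015.

\bibitem{Mou26}
J.~Mousseau.
\newblock Intersection multiplicity of a sparse curve and a trinomial curve.
\newblock arXiv:2610.35037, 2026.

\bibitem{Pol}
G.~P\'olya.
\newblock On the mean-value theorem corresponding to a given linear homogeneous
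differential equation.
\newblock {\em Transactions of the AMS}, 24:312--324, 1922.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o}.
\newblock {\em Problems and Theorems in Analysis II}.
\newblock Springer, 1976.

\bibitem{Val}
L.~G. Valiant.
\newblock Completeness classes in algebra.
\newblock In {\em Proceedings of the 11th ACM Symposium on Theory of
Computing}, pages 249--261, 1979.

\bibitem{VP}
M.~Voorhoeve and A.~J. van der Poorten.
\newblock Wronskian determinants and the zeros of certain functions.
\newblock {\em Indagationes Mathematicae}, 37:417--424, 1975.

\end{thebibliography}
\end{document}
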